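\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}

\def\p{\partial}
\def\Om{\Omega}
\def\e{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Sharp persistence thresholds and bistability in a parabolic-ODE SIS epidemic model with saturated incidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns an SIS epidemic model with saturated incidence $\beta SI/(m+S+I)$ and recovery rate $\gamma$ in a heterogeneous habitat, where one of the two populations does not move. For immobile susceptibles and $\beta>\gamma$, Peng, Salako and Wu conjectured that the disease persists whenever the total population $N$ exceeds $N_c=\int m\gamma/(\beta-\gamma)$. We show that this fails for every $m\not\equiv0$, every diffusion rate and every $N>N_c$: persistence and extinction both occur on open sets of initial data. We then find, by a variational formula, the exact population size that forces persistence for all data between given invariant bounds, and we prove that the conjectured threshold is correct for each fixed datum when the infected move slowly enough. We also classify the long-time behavior without any condition on the sign of $\beta-\gamma$. For immobile infected individuals, we prove that every solution converges to an explicit equilibrium, removing the additional hypotheses of earlier work.
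\end{abstract}

\maketitle

\section{Introduction}

In a well-mixed population, the fate of an SIS (susceptible-infected-susceptible) epidemic is decided by a single threshold. In a spatially extended population, rates vary from place to place and individuals move, so it is natural to ask whether one number still decides the outcome. Allen, Bolker, Lou and Nevai \cite{ABLN} introduced a reaction-diffusion framework for such questions, with incidence $\beta SI/(S+I)$. Gao, Lei, Peng and Zhang \cite{GLPZ} added a saturation effect and studied
\begin{equation}\label{full}
\begin{cases}
\displaystyle \p_tS=d_S\Delta S-\frac{\beta(x)SI}{m(x)+S+I}+\gamma(x)I,&x\in\Om,\ t>0,\\[2mm]
\displaystyle \p_tI=d_I\Delta I+\frac{\beta(x)SI}{m(x)+S+I}-\gamma(x)I,&x\in\Om,\ t>0,\\[1mm]
\p_\nu S=\p_\nu I=0,&x\in\p\Om,\ t>0.
\end{cases}
\end{equation}
Here and below, $\Om\subset\mathbb R^n$ is a smooth bounded domain with outer normal $\nu$, and $S$, $I$ are the susceptible and infected densities. The transmission rate $\beta$ and the recovery rate $\gamma$ are positive and continuous on $\bar\Om$. The saturation function $m$ is continuous, nonnegative and not identically zero. The incidence is taken to be zero where its denominator vanishes. By \emph{initial data} we always mean a pair $(S_0,I_0)$ of nonnegative continuous functions on $\bar\Om$ with $I_0\not\equiv0$. The total population
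\[
N:=\int_\Om(S_0+I_0)=\int_\Om\big(S(t,\cdot)+I(t,\cdot)\big)
\]
does not change in time.

A lockdown of the susceptible population is modeled by setting $d_S=0$:
\begin{equation}\label{dS0}
\begin{cases}
\displaystyle \p_tS=-\frac{\beta SI}{m+S+I}+\gamma I,&x\in\bar\Om,\ t>0,\\[2mm]
\displaystyle \p_tI=d_I\Delta I+\frac{\beta SI}{m+S+I}-\gamma I,&x\in\Om,\ t>0,\\[1mm]
\p_\nu I=0,&x\in\p\Om,\ t>0.
\end{cases}
\end{equation}
A quarantine of the infected population is modeled by setting $d_I=0$:
\begin{equation}\label{dI0}
\begin{cases}
\displaystyle \p_tS=d_S\Delta S-\frac{\beta SI}{m+S+I}+\gamma I,&x\in\Om,\ t>0,\\[2mm]
\displaystyle \p_tI=\frac{\beta SI}{m+S+I}-\gamma I,&x\in\bar\Om,\ t>0,\\[1mm]
\p_\nu S=0,&x\in\p\Om,\ t>0.
\end{cases}
\end{equation}

Salako and Wu \cite{SW} analyzed these systems for $m\equiv0$, together with their mass-action analogues. The closest work to ours is that of Peng, Salako and Wu \cite{PSW}, who treated $m\not\equiv0$. Their main theorem \cite[Theorem 2.1]{PSW} says that, if $\beta>\gamma$ on $\bar\Om$, each solution of \eqref{dS0} converges either to a disease-free state or to the endemic equilibrium, and that the former happens when $N\le N_c:=\int_\Om m\gamma/(\beta-\gamma)$. They gave two sufficient conditions for the endemic alternative and conjectured that it holds whenever $N>N_c$ \cite[Proposition 2.2 and Remark 2.1]{PSW}, as it does for $m\equiv0$ \cite[Theorem 4.2]{SW}. When $\min(\beta-\gamma)=0$ they obtained partial results. For \eqref{dI0} they proved convergence under additional hypotheses, two of which they suspected to be technical \cite[Remark 2.4]{PSW}.

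We disprove the conjecture for all parameter values, determine the threshold that replaces $N_c$, and remove the restrictions on the coefficients for both systems. The conjecture fails because the local growth rate of the infection is a bounded, concave function of $S$. Immobile susceptibles who are unevenly distributed can therefore be very numerous and still not sustain the disease.

Several ideas come from earlier work. The distinction according to whether $I$ is integrable in time, and the quadratic Lyapunov functionals, are taken from \cite{PSW,SW}. For mass-action incidence, \cite[Theorem 3.3]{SW} obtains a sufficient condition for persistence by maximizing the population over states with nonpositive principal eigenvalue, and leaves its sharpness open. Our threshold starts from the same idea. To make it sharp we add a relaxation argument and a stability criterion that remains valid where $m$ and $S$ vanish together. We also use entropies in the spirit of Kruzhkov \cite{Kr}, and the integration in time familiar from the Stefan problem \cite{Du}.

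Section 2 states the results. Sections 3 and 4 contain the proofs for \eqref{dS0} and \eqref{dI0}, respectively. Section 5 gives explicit examples, and Section 6 discusses the consequences for disease control.

\section{Statement of main results}

We write $C^+(\bar\Om)$ for the nonnegative continuous functions, $W^{2,p}_\nu(\Om)$ for the functions in $W^{2,p}(\Om)$ with zero normal derivative, and $\av u$ for the mean of $u$ over $\Om$. As in \cite{PSW}, $M^0$ and $M^+$ are the subsets of $\bar\Om$ where $m=0$ and $m>0$. The high-, moderate- and low-risk regions $H^+$, $H^0$, $H^-$ are the subsets of $\bar\Om$ where
\[
r:=\frac{\beta-\gamma}{\gamma}
\]
is positive, zero and negative. For $k\ge0$ put
\[
Z_k:=\frac{m+k}{r}\ \text{ on }H^+,\qquad Z_k:=+\infty\ \text{ elsewhere},\qquad N_c:=\int_{H^+}Z_0 .
\]
Thus $Z_k$ is the susceptible density in local balance with the infected density $k$.

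By \cite[Propositions 2.1 and 2.4]{PSW}, both systems have a unique global solution with $S,I\in C([0,\infty),C^+(\bar\Om))\cap C^1((0,\infty),C(\bar\Om))$. The diffusing component lies in $C((0,\infty),W^{2,p}_\nu(\Om))$ for all $p<\infty$. For $t>0$ one has $S>0$ on $\bar\Om$. Moreover $I>0$ on $\bar\Om$ for \eqref{dS0}, while for \eqref{dI0} one has $I(t,x)>0$ exactly when $I_0(x)>0$.

\subsection{Results for system \eqref{dS0}}

For $q\in L^\infty(\Om)$, let
\[
\lambda(q):=\sup\Big\{\int_\Om\big(q\varphi^2-d_I|\nabla\varphi|^2\big):\ \varphi\in W^{1,2}(\Om),\ \int_\Om\varphi^2=1\Big\}
\]
be the principal Neumann eigenvalue of $d_I\Delta+q$. For a function $s\ge0$, define
\[
q[s]:=\begin{cases}\dfrac{\beta s}{m+s}-\gamma&\text{where }m+s>0,\\[2mm] 0&\text{where }m+s=0,\end{cases}
\qquad\qquad\Lambda(s):=\lambda(q[s]).
\]
The system cannot be linearized at points where $m=s=0$. The proofs show that $0$ is the right value of $q[s]$ there. The following condition, which is weaker than $H^+=\bar\Om$, will be important:
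\begin{equation}\tag{H}\label{H}
\beta\ge\gamma\ \text{ on }\bar\Om,\qquad |H^0|=0,\qquad \frac1{\beta-\gamma}\in L^1(\Om).
\end{equation}
Set $\tilde I:=(N-N_c)\big/\int_\Om\frac{\beta}{\beta-\gamma}$ if \eqref{H} holds, and $\tilde I:=0$ otherwise. Our first result covers every risk profile.

\begin{tm}\label{T1}
Fix $d_I>0$, let $(S,I)$ be the solution of \eqref{dS0}, and put $J:=\int_0^\infty\|I(t,\cdot)\|_\infty\,dt$. The following hold as $t\to\infty$.
\begin{itemize}
\item[\rm(i)] If $J<\infty$, then $(S,I)\to(S^*,0)$ uniformly on $\bar\Om$, where $S^*\in C^+(\bar\Om)$ satisfies $\int_\Om S^*=N$, $S^*>0$ on $M^+\cup H^0\cup H^-$, and
\[
\Lambda(S^*)\le0 .
\]
\item[\rm(ii)] If $J=\infty$, then $H^-=\emptyset$, $N\ge N_c$, $I\to\tilde I$ uniformly on $\bar\Om$, and $S\to Z_{\tilde I}$ uniformly on compact subsets of $H^+$. If \eqref{H} holds or $|H^0|>0$, then $S$ converges in $L^1(\Om)$. Otherwise $S\to Z_0$ in $L^1(F)$ for every compact $F\subset\bar\Om\setminus(H^0\cap M^0)$, so that the mass $N-N_c$ concentrates on $H^0\cap M^0$.
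\end{itemize}
\end{tm}

In particular, $I$ always converges uniformly to a constant. We say that the disease \emph{persists} if this constant is positive, and that it \emph{dies out} otherwise. Persistence requires \eqref{H} and $N>N_c$. When $H^+=\bar\Om$, it means uniform convergence to the endemic equilibrium $(Z_{\tilde I},\tilde I)$.

\begin{rk}
Convergence was known if $H^+=\bar\Om$, if $H^0\cap M^+$ has interior points, or if $H^-\ne\emptyset$ \cite[Theorems 2.1--2.3]{PSW}. When $\beta\ge\gamma$, $|H^0|=0$ and $1/(\beta-\gamma)\notin L^1(\Om)$, it was known that $I\to0$ along a sequence of times \cite[Theorem 2.2(ii)]{PSW}. Theorem \ref{T1} adds the remaining cases and the inequality $\Lambda(S^*)\le0$.
\end{rk}

This inequality has the following converse.

\begin{prop}\label{P1}
Fix $d_I>0$ and let $s\in C^+(\bar\Om)$ satisfy $\Lambda(s)<0$. There are $\e_0,C>0$ such that, if $\e:=\|S_0-s\|_\infty+\|I_0\|_\infty\le\e_0$, the solution of \eqref{dS0} satisfies
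\[
J+\sup_{t\ge0}\big(\|S(t,\cdot)-s\|_\infty+\|I(t,\cdot)\|_\infty\big)\le C\e .
\]
In particular, the disease dies out.
\end{prop}

We come to the main result. Assume \eqref{H}. Let $K>0$, and let $a\in C^+(\bar\Om)$ satisfy $a\le Z_0$; the basic case is $a\equiv0$. Denote by $\mathcal B(a,K)$ the set of initial data with
\[
a\le S_0\le Z_K\qquad\text{and}\qquad I_0\le K .
\]
These sets are positively invariant by Lemma \ref{Lmono} below, and every datum lies in $\mathcal B(0,K)$ for large $K$. Define
\begin{equation}\label{Nstar}
N^*(a,K):=\inf_{\varphi\in W^{1,2}(\Om)}\int_\Om\Big(d_I|\nabla\varphi|^2+\max\big\{a-q[a]\varphi^2,\ Z_K-q[Z_K]\varphi^2\big\}\Big).
\end{equation}

\begin{tm}\label{T2}
Fix $d_I>0$, assume \eqref{H}, and let $a$, $K$ be as above and $N>\int_\Om a$.
\begin{itemize}
\item[\rm(i)] If $N\ge N^*(a,K)$, the disease persists for all data in $\mathcal B(a,K)$ with total population $N$.
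\item[\rm(ii)] If $N<N^*(a,K)$, there is a datum in $\mathcal B(a,K)$ with total population $N$ such that the disease dies out for it and for all data in a neighborhood of it in $[C(\bar\Om)]^2$.
\item[\rm(iii)] One has
\begin{equation}\label{bounds}
N_c+K\int_{M^+}\frac{\gamma^2}{\beta(\beta-\gamma)}\Big(1-\frac{ra}{m}\Big)\ \le\ N^*(a,K)\ <\ \int_\Om Z_K .
\end{equation}
The first inequality is an equality if $\beta,\gamma,m,a$ are constants. In general it becomes an equality in the limit $d_I\to0$.
\end{itemize}
\end{tm}

Since $N^*(0,K)\to\infty$ as $K\to\infty$, no population size guarantees persistence for all data. More precisely, let $X_N$ be the set of initial data with total population $N$, with the uniform topology.

\begin{coro}\label{C1}
Assume \eqref{H}, and let $d_I>0$ and $N>N_c$ be arbitrary. The data for which the disease persists form a nonempty open subset $\mathcal P$ of $X_N$, and $X_N\setminus\mathcal P$ has nonempty interior. For every $a\in C^+(\bar\Om)$ with $ra\le m$ and $ra\not\equiv m$, this interior contains data with $S_0\ge a$. Every solution starting on the boundary of $\mathcal P$ in $X_N$ converges to some $(S^*,0)$ with $\Lambda(S^*)=0$.
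\end{coro}

\begin{rk}
Let $H^+=\bar\Om$. Corollary \ref{C1} disproves the conjecture in \cite[Remark 2.1]{PSW} for every choice of $\beta$, $\gamma$, $m\not\equiv0$, $d_I$ and $N>N_c$. Theorem \ref{T2} also contains both sufficient conditions of \cite[Proposition 2.2]{PSW}. The first, $S_0\ge Z_0$, is the case $a=Z_0$, in which $N^*=N_c$; by Corollary \ref{C1} this barrier cannot be lowered anywhere. The second requires $S_0\le Z_0$ and $N>\int_\Om Z_K$ with $K=\|I_0\|_\infty$, which is strictly more than {\rm(i)} requires.
\end{rk}

The conjectured conclusion does hold in two regimes.

\begin{tm}\label{T3}
Assume \eqref{H}.
\begin{itemize}
\item[\rm(i)] Let $\mathcal K\subset[C^+(\bar\Om)]^2$ be a compact set on which $\int_\Om(S_0+I_0)>N_c$. There is $d_0>0$ such that the disease persists for all $d_I<d_0$ and all initial data in $\mathcal K$.
\item[\rm(ii)] For each $d_I>0$ there is $A>0$ such that the disease persists whenever $\int_\Om I_0\ge A$, whatever $S_0$ is.
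\end{itemize}
\end{tm}

Hence, for a fixed datum, the disease persists for all small $d_I$ if and only if $N>N_c$. By Theorem \ref{T2}, ``compact'' cannot be replaced by ``bounded'' in (i).

Finally, \cite[Remark 2.2]{PSW} asks whether $S^*$ can vanish in $M^0\cap H^+$ when $d_I$ is large. The next result gives the exact condition under which it is forced to vanish.

\begin{coro}\label{C2}
Fix $d_I>0$ and $N>0$. If $\lambda(\beta\chi_{M^0}-\gamma)\ge0$, every limit $S^*$ in Theorem \ref{T1}{\rm(i)} vanishes on a subset of $M^0\cap H^+$ of positive measure. If $\lambda(\beta\chi_{M^0}-\gamma)<0$, some such limit is positive on $\bar\Om$. The first case occurs for every $d_I>0$ when $\int_{M^0}\beta\ge\int_\Om\gamma$.
\end{coro}

\subsection{Results for system \eqref{dI0}}

For this system the limit depends on the data only through $N$ and the set $\{I_0>0\}$.

\begin{tm}\label{T4}
Fix $d_S>0$ and let $(S,I)$ be the solution of \eqref{dI0}. Let $\hat S>0$ be the unique root of
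\begin{equation}\label{Shat}
|\Om|\hat S+\int_{\{I_0>0\}}(r\hat S-m)_+=N,
\end{equation}
and put $\hat I:=(r\hat S-m)_+\chi_{\{I_0>0\}}$. As $t\to\infty$, $S\to\hat S$ uniformly on $\bar\Om$, and $I\to\hat I$ pointwise on $\bar\Om$, in $L^p(\Om)$ for $p<\infty$, and uniformly on compact subsets of $\{I_0>0\}$. The convergence of $I$ is uniform on $\bar\Om$ if and only if $\hat I$ is continuous.
\end{tm}

In particular, $\hat I\equiv0$ if and only if $rN\le|\Om|m$ on $\{I_0>0\}$.

\begin{rk}
This limit was identified in \cite[Proposition 2.5]{PSW} under the hypotheses $1/(\beta-\gamma)\in L^1(H^+\cap\{I_0>0\})$ and $\int_{\{I_0>0\}}r_+<|\Om|$, and in \cite[Theorem 2.5]{PSW} for $H^+=\bar\Om$ and certain ranges of $N$. Theorem \ref{T4} needs none of these, which confirms \cite[Remark 2.4]{PSW}. The uniform convergence stated in \cite[Proposition 2.5]{PSW} requires $\hat I$ to be continuous.
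\end{rk}

\section{Proof of main results for system \eqref{dS0}}

In this section and the next we write
\begin{equation}\label{fg}
g:=\frac{\beta S}{m+S+I}-\gamma=\frac{\gamma(rS-m-I)}{m+S+I},\qquad f:=gI,\qquad b:=\max\{\|\beta\|_\infty,\|\gamma\|_\infty\}.
\end{equation}
Then $-\gamma\le g\le\beta-\gamma$, so $|g|\le b$. The function $f$ is globally Lipschitz in $(S,I)\in[0,\infty)^2$, uniformly in $x$. Hence solutions depend continuously on their data on bounded time intervals. System \eqref{dS0} reads $\p_tS=-f$, $\p_tI=d_I\Delta I+f$.

We use three standard properties of $\lambda(q)$. It has an eigenfunction in $\bigcap_pW^{2,p}_\nu(\Om)$ that is positive on $\bar\Om$. It is strictly increasing: $\lambda(q_1)<\lambda(q_2)$ if $q_1\le q_2$ and $q_1\ne q_2$ in $L^\infty(\Om)$. Finally, $\lambda(q_j)\to\lambda(q)$ if $q_j\to q$ weakly-$*$ in $L^\infty(\Om)$, because the normalized eigenfunctions are bounded in $W^{1,2}(\Om)$ and so precompact in $L^2(\Om)$.

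\begin{lem}\label{Lhar}
There is $C_0=C_0(d_I,b,\Om)$ such that every solution of \eqref{dS0} satisfies
\[
\|I(t,\cdot)\|_\infty\le e^b\|I_0\|_\infty\quad(0\le t\le1),\qquad \|I(t,\cdot)\|_\infty\le C_0\min_{\bar\Om}I(t,\cdot)\quad(t\ge1).
\]
In particular, $I$ and $f$ are bounded.
\end{lem}

\begin{proof}
The first bound follows from $g\le b$. For $t\ge1$, comparison gives
\[
e^{-b}e^{d_I\Delta}I(t-1,\cdot)\le I(t,\cdot)\le e^{b}e^{d_I\Delta}I(t-1,\cdot),
\]
and the Neumann heat kernel at time $d_I$ lies between two positive constants. Boundedness follows from $\int_\Om I\le N$.
\end{proof}

\begin{lem}\label{Lmono}
Let $(S,I)$ be the solution of \eqref{dS0}.
\begin{itemize}
\item[\rm(i)] At each point of $H^+$, the function $(Z_0-S)_+$ is nonincreasing in $t$, and
\[
(Z_0-S(t,\cdot))_+\le Z_0\exp\Big(-\int_0^t\frac{\gamma rI}{m+S+I}\,d\tau\Big).
\]
\item[\rm(ii)] If $H^-=\emptyset$ and $k>0$, then $D_k(t):=\int_\Om(I-k)_++\int_\Om(S-Z_k)_+$ is nonincreasing. In particular, the pair of inequalities $I\le k$, $S\le Z_k$ is preserved in time.
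\item[\rm(iii)] If \eqref{H} holds and, for some $t_0\ge0$ and $k>0$,
\begin{equation}\label{crit}
\int_\Om\min\{I(t_0,\cdot),k\}>\int_\Om(Z_k-S(t_0,\cdot))_+,
\end{equation}
then $\liminf_{t\to\infty}\int_\Om I>0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The function $y=Z_0-S$ satisfies
\[
\p_ty=-\frac{\gamma I(ry+I)}{m+S+I}\le-\frac{\gamma rI}{m+S+I}\,y .
\]

(ii) Testing $\Delta I$ with smooth nondecreasing approximations of $\chi_{(k,\infty)}(I)$ gives $\int_{\{I>k\}}\Delta I\le0$. The function $D_k$ is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$, and for almost every $t$,
\[
D_k'\le\int_\Om f\,\big(\chi_{\{I>k\}}-\chi_{\{S>Z_k\}}\big).
\]
If $I>k$ and $S\le Z_k$, then $rS-m\le k<I$ and $f\le0$. If $I\le k$ and $S>Z_k$, then $rS-m>I$ and $f\ge0$. So the integrand is nonpositive.

(iii) The difference of the two sides of \eqref{crit}, taken at time $t$, equals $N-\int_\Om Z_k-D_k(t)$. It is therefore nondecreasing, and it is at most $\int_\Om I$.
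\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\textbf{Case 1: $J<\infty$.}
Since $|\p_tS|\le bI$, the function $S$ converges uniformly to some $S^*\in C^+(\bar\Om)$. Both $\av I$ and its derivative $\av f$ are integrable in time, so $\av I\to0$. By Lemma \ref{Lhar}, $I\to0$ uniformly, and thus $\int_\Om S^*=N$. On $H^0\cup H^-$ the function $S$ increases in time. On $H^+\cap M^+$, Lemma \ref{Lmono}(i) gives $S^*\ge\min\{S(1,\cdot),Z_0\}>0$. This proves the asserted positivity.

We claim that
\begin{equation}\label{avg}
\liminf_{T\to\infty}\frac1T\int_1^Tg\,dt\ge q[S^*]\qquad\text{at every point of }\bar\Om .
\end{equation}
Where $m+S^*>0$ we have $g\to q[S^*]$. At a point where $m=S^*=0$ we have $r>0$, and
\[
rg+\p_t\ln S=\frac{g\,(rS-I)}{S}=\frac{\gamma(rS-I)^2}{S(S+I)}\ge0 .
\]
Since $S$ is bounded above, $\int_1^Tg\,dt$ is bounded below, and \eqref{avg} follows.

For $\varphi\in C^1(\bar\Om)$, integration by parts gives the Picone-type identity
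\[
\frac d{dt}\int_\Om\varphi^2\ln I=d_I\int_\Om\Big|\frac{\varphi\nabla I}{I}-\nabla\varphi\Big|^2-d_I\int_\Om|\nabla\varphi|^2+\int_\Om g\varphi^2 .
\]
Drop the first term on the right, integrate over $[1,T]$ and divide by $T$. As $I$ is bounded above and $|g|\le b$, Fatou's lemma and \eqref{avg} give $\int_\Om q[S^*]\varphi^2\le d_I\int_\Om|\nabla\varphi|^2$. Hence $\Lambda(S^*)\le0$.

\medskip\noindent\textbf{Case 2: $J=\infty$.}
If $H^-\ne\emptyset$, then $\p_tS\ge(\gamma-\beta)I\ge\e I$ on some ball in $\Om$, for some $\e>0$. By Lemma \ref{Lhar} this contradicts $\int_\Om S\le N$. So $H^-=\emptyset$, and Lemma \ref{Lmono}(ii) provides $K>0$ with $I\le K$ and $S\le Z_K$ for all $t$.

\emph{Step 1: dissipation.} The functional $V:=\int_\Om(\frac12I^2+\frac r2S^2-mS)$ is bounded below by $-N\|m\|_\infty$. (For $H^+=\bar\Om$ it differs by a constant from the one in \cite{PSW}.) By \eqref{fg},
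\[
V'=-d_I\int_\Om|\nabla I|^2-\int_\Om f\,(rS-m-I)\le-d_I\int_\Om|\nabla I|^2-\frac1b\int_\Om f^2 .
\]
Since $f$ is bounded, $t\mapsto S(t,\cdot)\in C(\bar\Om)$ is Lipschitz. By parabolic $L^p$ estimates, $t\mapsto I(t,\cdot)\in C^1(\bar\Om)$ is bounded and uniformly continuous on $[1,\infty)$. So $\int_\Om(|\nabla I|^2+f^2)$ is integrable and uniformly continuous on $[1,\infty)$, and hence tends to zero. With Poincar\'e's inequality and the $C^1$ bound we get
\begin{equation}\label{flat}
\|I-\av I\|_\infty\to0,\qquad\|f\|_{L^2(\Om)}\to0 .
\end{equation}

\emph{Step 2: convergence of $I$.} Suppose that $\av{I(t_j,\cdot)}\to c>0$ with $t_j\to\infty$. Along a subsequence, $f(t_j,\cdot)\to0$ almost everywhere. At a point of $H^+$, where $S\le Z_K<\infty$, this forces $S(t_j,\cdot)\to Z_c$. At a point of $H^0$, where $f=-\gamma I(m+I)/(m+S+I)$, it forces $S(t_j,\cdot)\to\infty=Z_c$. By Fatou's lemma $Z_c\in L^1(\Om)$, so \eqref{H} holds. Then $Z_K\in L^1(\Om)$, and dominated convergence gives $N=c|\Om|+\int_\Om Z_c$, that is, $c=\tilde I$.

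The limit points of $\av I$ form an interval, and we have shown that at most one of them is positive. By \eqref{flat}, $I$ converges uniformly to a constant $c\ge0$, and $c=0$ if \eqref{H} fails.

\emph{Step 3: convergence of $S$.} On $H^+$,
\[
\p_tS=\alpha\Big(\frac{m+I}r-S\Big),\qquad\alpha:=\frac{\gamma rI}{m+S+I}.
\]
On a compact subset of $H^+$ and for $t\ge1$, $\alpha$ is at least a positive multiple of $\|I(t,\cdot)\|_\infty$. Since $J=\infty$, it follows that $S\to Z_c$ uniformly on that subset. Fatou's lemma gives $N_c\le N$. If \eqref{H} holds, then $S\to Z_c$ in $L^1(\Om)$ by dominated convergence, and conservation of mass gives $c=\tilde I$. Thus $c=\tilde I$ in all cases.

Suppose that $|H^0|>0$. On $H^0$, the function $S$ increases to an integrable limit. At a point of $H^0$ where this limit is finite, $\p_tS\ge\gamma I^2/(m+S+I)$ and Lemma \ref{Lhar} yield $\int_0^\infty\|I\|_\infty^2\,dt<\infty$. On $H^+$, the function $z=(S-Z_0)_+\le S$ satisfies
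\[
\frac12\p_t(z^2)=\frac{\gamma Iz\,(I-rz)}{m+S+I}\le\gamma I^2 .
\]
Hence $S\le Z_0+C$ on $H^+$ for all $t$. As $N_c<\infty$, $S$ converges in $L^1(\Om)$.

Finally, suppose that $|H^0|=0$ and \eqref{H} fails. On a compact set $F$ disjoint from $H^0\cap M^0$ we have $m+r\ge\e$ for some $\e>0$, and so $1/r\le(1+Z_0)/\e$. Therefore $Z_K\in L^1(F)$, and $S\to Z_0$ in $L^1(F)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Let $E:=\{m+s=0\}$ and, for $\delta>0$,
\[
q^\delta:=q[s]+\delta+\beta\chi_{\{0<m+s<\delta\}} .
\]
As $\delta\to0$, $q^\delta\to q[s]$ pointwise and boundedly. Fix $\delta$ with $\kappa:=-\lambda(q^\delta)>0$, and let $\phi>0$ be a corresponding eigenfunction. There is $\eta>0$ such that
\begin{equation}\label{gq}
g\le q^\delta\ \text{ on }\bar\Om\setminus E\qquad\text{whenever }\|S-s\|_\infty\le\eta .
\end{equation}
Indeed, on $\{0<m+s<\delta\}$ we have $g\le\beta-\gamma\le q^\delta$. On $\{m+s\ge\delta\}$ we use $g\le\beta S/(m+S)-\gamma$ and uniform continuity.

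On $E$ the rate $g$ is not controlled by $\|S-s\|_\infty$. We cancel the reaction term there by counting the susceptibles on $E$ together with the infected. Let $\e<\eta$, and let $T\in(0,\infty]$ be maximal such that $\|S-s\|_\infty<\eta$ on $[0,T)$. By \eqref{gq}, and since $q^\delta>0$ on $E$, we have on $(0,T)$
\[
\frac d{dt}\Big(\int_\Om\phi I+\int_E\phi S\Big)=\int_\Om\big(d_I\Delta\phi+g\chi_{\Om\setminus E}\,\phi\big)I\le-\kappa\int_\Om\phi I .
\]
Because $S_0\le\e$ on $E$, this gives
\[
\int_\Om\phi I(t,\cdot)+\kappa\int_0^t\!\!\int_\Om\phi I\le2\e\int_\Om\phi,\qquad t<T .
\]
By Lemma \ref{Lhar}, $\sup_{t<T}\|I\|_\infty+\int_0^T\|I\|_\infty\,dt\le C_1\e$, with $C_1$ independent of $T$ and of the data. Hence $\|S-s\|_\infty\le(1+bC_1)\e$ on $[0,T)$. If $(1+bC_1)\e<\eta$, then $T=\infty$, and the proof is complete.
\end{proof}

To prepare for Theorem \ref{T2}, assume \eqref{H} and fix $a$ and $K$. Put $\ell:=Z_K-a\in L^1(\Om)$ and $\Theta:=\{\theta\in L^\infty(\Om):0\le\theta\le1\}$. For $\theta\in\Theta$, let
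\[
\mu(\theta):=\int_\Om(a+\theta\ell),\qquad q_\theta:=(1-\theta)\,q[a]+\theta\,q[Z_K].
\]
Almost everywhere, $\ell>0$ and $q[a]\le0<q[Z_K]$. One may think of $\theta$ as describing a fine mixture of the densities $a$ and $Z_K$, with mass $\mu(\theta)$ and averaged growth rate $q_\theta$.

\begin{lem}\label{Ldual}
$N^*(a,K)=\max\{\mu(\theta):\ \theta\in\Theta,\ \lambda(q_\theta)\le0\}$.
\end{lem}

\begin{proof}
For $\theta\in\Theta$ and $\varphi\in W^{1,2}(\Om)$, let
\[
L(\theta,\varphi):=\mu(\theta)+\int_\Om\big(d_I|\nabla\varphi|^2-q_\theta\varphi^2\big).
\]
The set $\Theta$ is convex and weakly-$*$ compact, and $L$ is affine and weakly-$*$ continuous in $\theta$. Given $\varphi_1,\varphi_2$ and $\sigma\in[0,1]$, the function $\varphi=(\sigma\varphi_1^2+(1-\sigma)\varphi_2^2)^{1/2}$ belongs to $W^{1,2}(\Om)$ and satisfies $|\nabla\varphi|^2\le\sigma|\nabla\varphi_1|^2+(1-\sigma)|\nabla\varphi_2|^2$. Hence
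\[
L(\theta,\varphi)\le\sigma L(\theta,\varphi_1)+(1-\sigma)L(\theta,\varphi_2)\qquad\text{for all }\theta\in\Theta .
\]
Under these conditions, Fan's minimax theorem \cite[Theorem 2]{Fan} states that $\inf_\varphi\max_\theta L=\max_\theta\inf_\varphi L$. Maximizing pointwise in $\theta$ shows that the left side is \eqref{Nstar}. On the right, $\inf_\varphi L(\theta,\varphi)$ equals $\mu(\theta)$ if $\lambda(q_\theta)\le0$, and $-\infty$ otherwise. The former holds at least for $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We write $N^*=N^*(a,K)$ and begin with (iii). Since $\lambda(q[Z_K])>0$, a maximizer in Lemma \ref{Ldual} differs from $1$, so $N^*<\int_\Om Z_K$. Next let $\theta_0:=-q[a]/(q[Z_K]-q[a])\in\Theta$, so that $q_{\theta_0}=0$ and $N^*\ge\mu(\theta_0)$. On $M^0\cap H^+$ we have $a=\theta_0=0$. On $M^+\cap H^+$, put $u=m-ra$. Then
\[
q[a]=-\frac{\gamma u}{m+a},\qquad q[Z_K]=\frac{\gamma K}{m+Z_K},\qquad\ell=\frac{K+u}r,
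\]
and therefore
\[
r(a+\theta_0\ell)-m=\theta_0K-(1-\theta_0)u=\frac{uK\ell}{K(m+a)+u(m+Z_K)}=\frac{uK}{m(1+r)} .
\]
As $r(1+r)=\beta(\beta-\gamma)/\gamma^2$, the number $\mu(\theta_0)$ is the left side of \eqref{bounds}.

Let $\psi:=\ell/(q[Z_K]-q[a])$. When $\varphi^2=\psi$, both entries of the maximum in \eqref{Nstar} equal $a+\theta_0\ell$. If $\beta,\gamma,m,a$ are constants, the constant $\varphi=\sqrt\psi$ thus gives $N^*\le\mu(\theta_0)$. In general, the maximum lies in $[0,Z_K]$ when $\varphi^2\le\psi$. So for $\varphi^2=\min\{\psi,j\}$ its integral tends to $\mu(\theta_0)$ as $j\to\infty$. This integral is continuous in $\varphi\in L^2(\Om)$. Approximating by smooth functions, we obtain $\limsup_{d_I\to0}N^*\le\mu(\theta_0)$. This proves (iii).

\medskip
(i) Suppose that the disease dies out for a datum in $\mathcal B(a,K)$ with total population $N$. We show that $N<N^*$. If $J=\infty$, then $N=N_c$ by Theorem \ref{T1}. Since $N>\int_\Om a$, we have $ra\not\equiv m$, and \eqref{bounds} gives $N<N^*$.

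Let $J<\infty$. By Lemma \ref{Lmono}, $a\le S^*\le Z_K$ on $H^+$. Hence $S^*=a+\theta\ell$ almost everywhere, where
\[
\theta:=\frac{r(S^*-a)}{m+K-ra}\in C(\bar\Om)\cap\Theta .
\]
We claim that $q_\theta\le q[S^*]$ on $H^+$, with strict inequality where $0<\theta<1$. On $M^+$ this is the strict concavity of $s\mapsto\beta s/(m+s)$. On $M^0\cap H^+$ we have $a=0$ and $q_\theta=\theta(\beta-\gamma)$, whereas $q[S^*]=(\beta-\gamma)\chi_{\{\theta>0\}}$. This proves the claim.

Now $\theta\not\equiv0$ because $N>\int_\Om a$, and $\theta\not\equiv1$ because $\Lambda(S^*)\le0$. Since $\theta$ is continuous and $\Om$ is connected, $\{0<\theta<1\}$ has positive measure. Thus $\lambda(q_\theta)<\Lambda(S^*)\le0$. For small $\e>0$, the function $\theta'=\theta+\e(1-\theta)$ still satisfies $\lambda(q_{\theta'})\le0$. Hence $N=\mu(\theta)<\mu(\theta')\le N^*$.

\medskip
(ii) Let $\int_\Om a<N<N^*$. A maximizer in Lemma \ref{Ldual} is then nonzero. Multiplying it by a number slightly less than $1$, we get $\theta\in\Theta$ with
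\begin{equation}\label{strict}
\mu(\theta)>N\qquad\text{and}\qquad\lambda(q_\theta)<0 .
\end{equation}
Every element of $\Theta$ is the weak-$*$ limit of a sequence of characteristic functions: partition $\Om$ into small cells $Q$, and choose in each a subset of measure $\int_Q\theta$. So \eqref{strict} holds for some characteristic function. By regularity of Lebesgue measure and $|H^0|=0$, there are a compact set $F$ and an open set $O$, with $F\subset O\Subset\Om\cap H^+$, such that $\mu(\chi_F)>N$ and $\lambda(q_{\chi_O})<0$.

Choose a continuous $\zeta$ with $\chi_F\le\zeta\le\chi_O$, and then $\sigma\in(0,1)$ with $\mu(\sigma\zeta)=N$. The function $s:=a+\sigma\zeta\ell$, understood as $a$ outside $O$, is continuous. It satisfies $a\le s\le Z_K$ and $\int_\Om s=N$. At points of $H^+$, $q[s]$ is nondecreasing in $s$. So $q[s]\le q_{\chi_O}$ almost everywhere, and $\Lambda(s)<0$. For small $\e>0$, the datum
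\[
S_0=s-\e(s-a),\qquad I_0=\e\av{s-a}
\]
lies in $\mathcal B(a,K)$ and has total population $N$. Proposition \ref{P1} applies to it and to all nearby data.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $k=\tilde I>0$. Take $S_0=\min\{Z_k,j\}$, and let $I_0\ge k$ be the constant for which the total population is $N$. For large $j$, \eqref{crit} holds at $t_0=0$, so $\mathcal P\ne\emptyset$. By Theorem \ref{T1}(ii), any solution starting in $\mathcal P$ satisfies \eqref{crit} at some large $t_0$. So do the solutions with nearby data, and thus $\mathcal P$ is open.

If $ra\le m$ and $ra\not\equiv m$, then \eqref{bounds} gives $\int_\Om a<N<N^*(a,K)$ for large $K$, and Theorem \ref{T2}(ii) applies. This includes $a\equiv0$.

For a datum on the boundary of the open set $\mathcal P$ the disease dies out, and $J<\infty$ because $\tilde I>0$. If $\Lambda(S^*)<0$, then Proposition \ref{P1}, applied at a large time, would give extinction for all nearby data. Hence $\Lambda(S^*)=0$.
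\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Suppose that the assertion fails. Then there are $d_j\to0$ and data $(S_{0,j},I_{0,j})\in\mathcal K$ such that the disease dies out for the solutions $(S_j,I_j)$ with $d_I=d_j$. We may assume that the data converge uniformly to some $(S_0,I_0)\in\mathcal K$, where now $I_0\equiv0$ is allowed. Put $\rho:=S_0+I_0$.

The total populations exceed $N_c$, so Theorem \ref{T1}(i) applies; let $S_j^*$ be the limits. By Lemma \ref{Lmono}(ii), $I_j\le K$ and $S_j\le Z_K$ with $K$ independent of $j$. Since $Z_K\in L^1(\Om)$, we may assume that $S_j^*\rightharpoonup s$ weakly in $L^1(\Om)$. Then $\int_\Om s=\int_\Om\rho>N_c$. We reach a contradiction by showing that
\begin{equation}\label{goal}
s\le Z_0\quad\text{almost everywhere in }B
\end{equation}
for each ball $B$ whose double $2B$ is compactly contained in $\Om\cap H^+$. Countably many such balls cover almost all of $\Om$.

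\emph{Step 1: the cumulative infection.} Let $w_j:=d_j\int_0^\infty I_j\,dt\ge0$. Integrating $\p_t(S_j+I_j)=d_j\Delta I_j$ in time gives, in the sense of distributions,
\[
\Delta w_j=S_j^*-S_{0,j}-I_{0,j}.
\]
The right side is uniformly bounded on $2B$. So $w_j$ is the sum of a Newtonian potential, bounded in $W^{2,p}(2B)$ for all $p<\infty$, and a harmonic function that is uniformly bounded below. By Harnack's inequality, one of two cases occurs along a subsequence. Either $w_j\to w:\equiv\infty$ uniformly on $B$, or $w_j\to w$ uniformly on $B$, with $w\in W^{2,2}(B)$ and $\Delta w=s-\rho$. The second derivatives of a $W^{2,2}$ function vanish almost everywhere on its zero set (apply \cite[Lemma 7.7]{GT} twice). In both cases, therefore, $s=\rho$ almost everywhere on $\{w=0\}$. This proves \eqref{goal} outside the set
\[
G:=\{x\in B:\ w(x)>0\ \text{ or }\ \rho(x)\ge Z_0(x)\}.
\]

\emph{Step 2: a lower bound on $G$.} We claim that
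\begin{equation}\label{lower}
(Z_0-S_j^*)_+\to0\qquad\text{pointwise on }G .
\end{equation}
If $w(x)>0$, then $\int_0^\infty I_j(t,x)\,dt=w_j(x)/d_j\to\infty$, and Lemma \ref{Lmono}(i) gives \eqref{lower}.

Now let $\rho(x)\ge Z_0(x)$. Let $(S^\circ,I^\circ)$ solve the system without diffusion, with data $(S_0,I_0)$. For fixed $T$, we have $S_j(T,\cdot)\to S^\circ(T,\cdot)$ uniformly. This follows from the variation of constants formula and Gronwall's inequality, since $f$ is Lipschitz and the Neumann heat semigroup is strongly continuous and contractive on $C(\bar\Om)$. At the point $x$, the function $y=Z_0-S^\circ$ satisfies $I^\circ=\rho-S^\circ\ge y$. Hence $\p_ty\le-\gamma y^2/(m+\rho)$ whenever $y>0$, and so $y_+(T)\to0$ as $T\to\infty$. By Lemma \ref{Lmono}(i), $\limsup_j(Z_0-S_j^*)_+(x)\le y_+(T)$ for every $T$. This proves \eqref{lower}.

\emph{Step 3: an upper bound on $G$.} Let $q_j:=q[S_j^*]$. Along a subsequence, $q_j\to q_\infty$ weakly-$*$ in $L^\infty(\Om)$. Theorem \ref{T1}(i) gives $\int_\Om q_j\varphi^2\le d_j\int_\Om|\nabla\varphi|^2$ for all smooth $\varphi$, so $q_\infty\le0$. On $B$,
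\[
q_j=\frac{\gamma r\,(S_j^*-Z_0)}{m+S_j^*}\ \text{ where }m+S_j^*>0,\qquad q_j=S_j^*-Z_0=0\ \text{ elsewhere}.
\]
The negative part of $q_j$ vanishes on $M^0$, and by \eqref{lower} it tends to zero on $G\cap M^+$. Hence $\lim_j\int_G(q_j)_+=\int_Gq_\infty\le0$. Since $(S_j^*-Z_0)_+\le C(q_j)_+$ on $B$, we get $\int_G(S_j^*-Z_0)_+\to0$. Thus $s\le Z_0$ almost everywhere on $G$, and \eqref{goal} is proved.

\medskip
(ii) Choose $h>0$ with $\int_\Om(Z_1-h)_+<|\Om|$. As in Lemma \ref{Lhar}, $I\ge c\int_\Om I_0$ on $[1,2]\times\bar\Om$, with $c=c(d_I,b,\Om)>0$. Take $A$ such that
\[
cA\ge\max\{2,\ \|m\|_\infty+h,\ 4h/\min\gamma\},
\]
and let $\int_\Om I_0\ge A$. If $t\in[1,2]$ and $S\le\min\{Z_1,h\}$ at some point, then at that point
\[
\p_tS=\frac{\gamma I}{m+S+I}\,(m+I-rS)\ge\frac\gamma2(I-1)\ge h .
\]
Hence $S(2,\cdot)\ge\min\{Z_1,h\}$, and \eqref{crit} holds with $k=1$ and $t_0=2$.
\end{proof}

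\begin{proof}[Proof of Corollary \ref{C2}]
Put $q_*:=\beta\chi_{M^0}-\gamma$. Suppose that a limit $S^*$ is positive almost everywhere on $M^0\cap H^+$. By Theorem \ref{T1}(i), $q[S^*]=q_*$ almost everywhere on $M^0$, and $q[S^*]>q_*$ on $M^+$. So $\lambda(q_*)<\Lambda(S^*)\le0$.

Conversely, let $\lambda(q_*)<0$. Choose positive $s_j\in C(\bar\Om)$ with $\int_\Om s_j=N$ and $s_j\to0$ almost everywhere. Then $q[s_j]\to q_*$ boundedly almost everywhere, so $\Lambda(s_j)<0$ for some $j$. By Proposition \ref{P1}, the datum $((1-\e)s_j,\e s_j)$ has a positive limit $S^*$ when $\e$ is small. The last assertion follows from $\lambda(q_*)\ge\av{q_*}$.
\end{proof}

\section{Proof of main results for system \eqref{dI0}}

With the notation \eqref{fg}, system \eqref{dI0} reads $\p_tS=d_S\Delta S-f$, $\p_tI=f$. By \cite[Theorem 2.4]{PSW}, $S$ and $I$ are bounded on $[0,\infty)\times\bar\Om$, and hence so is $f$. We first truncate the Lyapunov functional of \cite{PSW}, which removes its singularity at $H^0$.

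\begin{lem}\label{Lflat}
As $t\to\infty$, $\|S-\av S\|_\infty\to0$ and $\|f\|_{L^2(\Om)}\to0$.
\end{lem}

\begin{proof}
Let $L:=1+\sup S$ and $Y(x,y):=\min\{L,Z_y(x)\}$ for $y\ge0$. The function $Y$ is bounded, and continuous in $y$. The nonnegative functional
\[
V:=\int_\Om\Big(\frac12S^2+\int_0^{I}Y(x,y)\,dy\Big)dx
\]
satisfies
\[
V'=-d_S\int_\Om|\nabla S|^2-\int_\Om f\,\big(S-Y(x,I)\big).
\]
Where $Y(x,I)<L$, we have $f=\frac{\gamma rI}{m+S+I}(S-Y)$ with a coefficient in $[0,b]$, so $f(S-Y)\ge f^2/b$. Where $Y(x,I)=L$, we have $f\le0$ and $S-Y\le-1$, so $f(S-Y)\ge|f|$. Since $f$ is bounded, $\int_1^\infty\int_\Om(|\nabla S|^2+f^2)<\infty$. We conclude as for \eqref{flat}, with the roles of $S$ and $I$ exchanged.
\end{proof}

For $k\ge0$, put $P_k:=(rk-m)_+$, and let $c:=\min\gamma/\sup(m+S+I)$. From \eqref{fg} we obtain, for $t>0$ and every $\e\ge0$,
\begin{align}
S\le k\ \text{ and }\ I\ge P_k+\e\quad&\Longrightarrow\quad f\le-c\e^2,\label{down}\\
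S\ge k\ \text{ and }\ I\le P_k-\e\quad&\Longrightarrow\quad f\ge c\e I.\label{up}
\end{align}
For \eqref{down}, note that $0\le S\le k$ implies $rS-m\le P_k$, whatever the sign of $r$. In \eqref{up} we may assume $I>0$. Then $P_k>0$, so $r>0$ and $rS-m\ge P_k$.

\begin{proof}[Proof of Theorem \ref{T4}]
For $k>0$, let $E_k(t):=\int_\Om(S-k)_++\int_\Om(I-P_k)_+$. As in Lemma \ref{Lmono}(ii), and by \eqref{down} and \eqref{up} with $\e=0$,
\[
E_k'\le\int_\Om f\,\big(\chi_{\{I>P_k\}}-\chi_{\{S>k\}}\big)\le0 .
\]
Let $\xi:=\liminf_{t\to\infty}\av S$ and $k>\xi$. By Lemma \ref{Lflat} there are $t_j\to\infty$ with $S(t_j,\cdot)\le k$. At these times \eqref{down} gives $c(I-P_k)_+^2\le|f|$, so $E_k(t_j)\to0$. By monotonicity $E_k(t)\to0$, and hence $\limsup_{t\to\infty}\av S\le k$. Since $k>\xi$ is arbitrary, Lemma \ref{Lflat} shows that $S\to\xi$ uniformly.

For $k>\xi$ we have $S\le k$ at all large times. Since $I$ is bounded, \eqref{down} shows that for each $\e>0$ we eventually have $I\le P_k+\e$ on all of $\bar\Om$. Letting $k\downarrow\xi$, we get
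\begin{equation}\label{upper}
\|(I-P_\xi)_+\|_\infty\to0 .
\end{equation}
In particular $\xi>0$, since otherwise $S+I\to0$.

Let $0<k<\xi$, and let $F\subset\{I_0>0\}$ be compact. There is $t_1$ such that $S\ge k$ for $t\ge t_1$, and $\min_FI(t_1,\cdot)>0$. By \eqref{up}, for each $\e>0$ we eventually have $I\ge P_k-\e$ on $F$. Thus $I\to P_\xi$ uniformly on $F$. Since $I=0$ on $\{I_0=0\}$, it follows that $I\to P_\xi\chi_{\{I_0>0\}}$ pointwise and in $L^p(\Om)$ for $p<\infty$. By conservation of mass, $\xi$ solves \eqref{Shat}. The left side of \eqref{Shat} is strictly increasing in $\hat S\ge0$, so $\xi=\hat S$.

If $\hat I$ is continuous, then $\{\hat I\ge\e\}$ is a compact subset of $\{I_0>0\}$ for each $\e>0$. Together with \eqref{upper}, this gives uniform convergence on $\bar\Om$. Conversely, a uniform limit of continuous functions is continuous.
\end{proof}

\section{Examples}

We illustrate the results for \eqref{dS0} in cases that can be computed by hand.

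\medskip
\textbf{Example 1.} Let $\Om=(0,1)$, $\beta=2$ and $\gamma=m=1$, so that $N_c=1$. By Theorem \ref{T2}, for every $d_I>0$, all data with $S_0\le1+K$, $I_0\le K$ and total population $N$ lead to persistence if and only if
\[
N\ge1+K/2 .
\]
For comparison, \cite[Proposition 2.2(ii)]{PSW} requires $S_0\le1$ and $N>1+\|I_0\|_\infty$.

\medskip
\textbf{Example 2.} Counterexamples to the conjecture need not oscillate rapidly or be strongly concentrated. With the same coefficients, let $s=\frac54(1+\cos\pi x)$. Then
\[
\int_0^1s=\frac54>N_c,\qquad|q[s]|\le1,\qquad\int_0^1q[s]=1-\sqrt{8/7}<-\frac1{15}.
\]
If $\varphi=c+\psi$ with $c$ constant and $\av\psi=0$, then
\[
\int_0^1q[s]\varphi^2\le-\frac{c^2}{15}+2|c|\,\|\psi\|_{L^2}+\|\psi\|_{L^2}^2\le16\|\psi\|_{L^2}^2\le\frac{16}{\pi^2}\int_0^1|\varphi'|^2 .
\]
Hence $\Lambda(s)<0$ for $d_I=2$. For small $\e>0$, the datum $(s,\e)$ therefore leads to extinction when $d_I=2$. By Theorem \ref{T3}(i), the same datum leads to persistence when $d_I$ is small.

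\medskip
\textbf{Example 3.} Let $\Om=(-1,1)$, $\gamma=m=1$ and $\beta=1+|x|^{1/2}$. Then $H^0=\{0\}$, \eqref{H} holds, and $N_c=4$. For each $N>4$ there is a nonempty open set of data in $X_N$ for which $I\to(N-4)/6$ and $S\to\frac{N+2}6|x|^{-1/2}$ in $L^1(\Om)$. So a moderate-risk site need not eliminate the disease.

\medskip
\textbf{Example 4.} Let $\Om=(-1,1)$, $\gamma=1$, $\beta=1+x^2$, $m=x^2$ and $S_0\ge1$. Here $Z_0=1$ on $H^+$ and $N>N_c=2$. If $J$ were finite, Lemma \ref{Lmono}(i) would give $S^*\ge1$ with $S^*\not\equiv1$, and so $\Lambda(S^*)>0$. Hence $J=\infty$. By Theorem \ref{T1}(ii), $I\to0$, and $S$ converges weakly as a measure to $1+(N-2)\delta_0$. So the concentration described in that theorem does occur.

\section{Discussion and Conclusion}

\subsection{For system \eqref{dS0}: immobile susceptibles}
The disease can persist for some data exactly when \eqref{H} holds and $N>N_c$. In that whole range the system is bistable. Thus $N_c$ marks the point at which persistence becomes possible, while the larger number $N^*(0,K)$ marks the point at which it becomes unavoidable for data bounded in terms of $K$. Between these values, the success of a lockdown depends on where the susceptible individuals are when it begins. For $N>N_c$ it fails if the infected population is already large or, for given data, moves very slowly.

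Two finer questions are not settled here. We characterize the limits of solutions on the boundary between the two basins by the necessary condition $\Lambda(S^*)=0$, but we give no formula for that boundary in terms of the initial data. Also, when mass concentrates and $H^0\cap M^0$ has more than one point, we do not determine how the mass is shared among these points.

\subsection{For system \eqref{dI0}: immobile infected individuals}
Under quarantine there is no such bistability. The susceptible density levels out at $\hat S$, and the disease survives precisely at the initially infected sites where $(\beta-\gamma)\hat S>\gamma m$. This set grows with $N$.

\subsection{Summary}
In both degenerate systems the infected density converges, for all coefficients and all data. This should be contrasted with the model of \cite{ABLN}, in which both populations move and for which time-periodic solutions have recently been constructed \cite{LSZZ}.

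\end{document}
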